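\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{center}
\textbf{A short proof of the dichotomy theorem for fractional $p$-Laplacian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider the problem $(-\Delta)_p^su=\lambda f(u)$, $u>0$ in $\Omega$, $u=0$ in $\R^N\setminus\Omega$, where $f$ is $C^1$ and nondecreasing, $f(0)>0$ and $f(t)/t^{p-1}\to\infty$. W.~Zhang proved that there is $\lambda^*\in(0,\infty)$ such that a bounded, minimal and stable solution exists for $\lambda<\lambda^*$, while for $\lambda>\lambda^*$ there is no bounded solution, and no $W_0^{s,p}(\Omega)$ solution at all if $f^{1/(p-1)}$ is convex.

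We give a short self-contained proof. Stability is read off, by Picone's inequality, from the same iteration that constructs the solution. No H\"older estimate, spectral theory, strong maximum principle or truncated energy is needed. The proof works in every bounded open set, and for $p<2$ it removes the restriction on test functions in the stability inequality. In the convex case, one logarithmic bound replaces the bootstrap argument.
\end{abstract}

\section{Introduction}
This paper concerns the range of parameters $\lambda>0$ for which one can solve
\[
\tag{$P_\lambda$}
\begin{cases}
(-\Delta)_p^su=\lambda f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega.
\end{cases}
\]
Throughout, $p>1$, $s\in(0,1)$, $\Omega\subset\R^N$ is a nonempty bounded open set, and
\begin{itemize}
\item[$(F_1)$] $f\in C^1([0,\infty))$, \ $f'\ge0$, \ $f(0)>0$, \ and $f(t)/t^{p-1}\to\infty$ as $t\to\infty$.
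\end{itemize}
One may think of $e^t$, or of $(1+t)^m$ with $m>p-1$. We first recall the methods used for three simpler operators.

\subsection{Laplacian case}
For $-\Delta$, the existence of an extremal parameter $\lambda^*$ and of a stable minimal branch below it is classical, see \cite{CR,Du}. For convex $f$, Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR} excluded even $L^1$-weak solutions for $\lambda>\lambda^*$. They composed a solution with a concave function to obtain a supersolution for a smaller parameter. This supersolution is bounded if $\int^\infty dt/f<\infty$. Otherwise they repeated the operation finitely many times, gaining integrability at each step.

\subsection{$p$-Laplacian case}
Cabr\'e and Sanch\'on \cite{CS} defined stability for $-\Delta_p$, with a restricted class of test functions when $p<2$. They obtained the stability of minimal solutions by minimizing the energy between a subsolution and a supersolution, and they studied the extremal solution for power-like $f$. Convex nonlinearities and renormalized solutions were treated by Abdel Hamid and Bidaut-V\'eron \cite{AB}.

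\subsection{Fractional Laplacian case}
For $(-\Delta)^s$ the dichotomy is due to Ros-Oton and Serra \cite{RS}; see \cite{MMT} for random walk spaces. When the operator is linear, it is a familiar principle that a positive supersolution of the linearized equation implies stability, through Picone's inequality. This is the route taken in \cite[Appendix A]{ZZWC} for the minimal branch of the fractional MEMS equation.

\subsection{Main results}
We write
\[
Du(x,y)=u(x)-u(y),\qquad d\nu=\frac{dx\,dy}{|x-y|^{N+sp}},\qquad J(t)=|t|^{p-2}t.
\]
Integrals in $d\nu$ are over $\R^{2N}$, $\|\cdot\|_q$ is the norm of $L^q(\Omega)$, and inequalities between functions hold almost everywhere. The space
\[
X=W_0^{s,p}(\Omega)=\{u\in L^p(\R^N):\ Du\in L^p(\nu),\ u=0\text{ in }\R^N\setminus\Omega\}
\]
is a reflexive Banach space with norm $\|u\|=\|Du\|_{L^p(\nu)}$. The operator $A=(-\Delta)_p^s:X\to X^*$ is given by
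\[
\langle Au,\varphi\rangle=\int J(Du)\,D\varphi\,d\nu.
\]

\begin{definition}
A solution of $(P_\lambda)$ is a function $u\in X$, positive in $\Omega$, such that $f(u)\varphi\in L^1(\Omega)$ and $\langle Au,\varphi\rangle=\lambda\int_\Omega f(u)\varphi\,dx$ for all $\varphi\in X$. It is minimal if it lies below every solution of $(P_\lambda)$. It is stable if
\begin{equation}\label{stab}
\lambda\int_\Omega f'(u)\varphi^2dx\le Q_u(\varphi):=(p-1)\int|Du|^{p-2}(D\varphi)^2d\nu\qquad\forall\,\varphi\in X.
\end{equation}
When $p<2$ we use the conventions $0^{p-2}=\infty$ and $\infty\cdot0=0$.
\end{definition}

\begin{remark}
For $p\ge2$ this is the notion of stability introduced by W.~Zhang \cite{Z}. For $p<2$ it is stronger, since \cite{Z} requires \eqref{stab} only for those $\varphi$ with $|D\varphi|\le C_\varphi|Du|$.
\end{remark}

The main theorem is the following. For $C^{1,1}$ domains, and with the notion of stability of \cite{Z}, it is \cite[Theorem 1.5]{Z}.

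\begin{theorem}\label{T1}
Under $(F_1)$, there is $\lambda^*\in(0,\infty)$ with the following properties. For $0<\lambda<\lambda^*$, problem $(P_\lambda)$ has a minimal solution $u_\lambda$, which is bounded, stable and nondecreasing in $\lambda$. For $\lambda>\lambda^*$, it has no bounded solution.
\end{theorem}

The proof in \cite{Z}, the only earlier one we know, constructs $u_\lambda$ by monotone iteration. It then constructs it a second time, as a minimizer of a truncated energy, and takes a one-sided second variation. Along the way it uses global H\"older regularity, the strong maximum principle, the isolation of the first eigenvalue of $(-\Delta)_p^s$, and the density of $C_c^\infty(\Omega)$ in $X$.

We keep only the iteration, and run it with parameters $\lambda_n$ that increase strictly to $\lambda$. If $v_n\uparrow u$ are the iterates, then $u-v_n$ is a nonnegative strict supersolution of a \emph{linear} equation, whose coefficients are difference quotients of $J$ and of $f$. Picone's inequality with exponent $2$ gives \eqref{stab} with these quotients in place of the derivatives, and we let $n\to\infty$. The same inequality with exponent $p$ gives both $u>0$ and $\lambda^*<\infty$.

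The second half of the dichotomy is \cite[Theorem 1.6]{Z}.

\begin{theorem}\label{T2}
If $(F_1)$ holds and $f^{\frac1{p-1}}$ is convex, then for $\lambda>\lambda^*$ problem $(P_\lambda)$ has no solution, bounded or not.
\end{theorem}

Like \cite{Z}, we use the concave change of unknown of \cite{BCMR}, but only once and without distinguishing cases. If $U$ is a solution for some parameter larger than $\lambda$, we show that
\[
f(u_\lambda)\le C(1+\log U)^{p-1}u_\lambda^{p-1}\quad\text{on }\{u_\lambda>1\}.
\]
The coefficient belongs to every $L^q$ with $q<\infty$, so $u_\lambda$ is bounded for the same reason as an eigenfunction. This makes the $L^r$ estimates of \cite[Proposition 1.12]{Z} unnecessary. The logarithmic bound and the linearization along the iterates are the two points that we have not found in earlier work. The lemmas of Sections \ref{S2} and \ref{S3} are standard, and we prove them in full.

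As a by-product, we recover in a few lines the result \cite[Theorem 1.10]{Z} on the extremal function $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$. The other regularity theorems of \cite{Z} are not discussed here.

\begin{corollary}\label{C}
Assume $(F_1)$ and that, for some $m>p-1$,
\[
\liminf_{t\to\infty}\frac{tf'(t)}{f(t)}\ge m,\qquad\limsup_{t\to\infty}\frac{f(t)}{t^m}<\infty.
\]
Then $u^*\in X$ is a stable solution of $(P_{\lambda^*})$. It is bounded if
\[
N<G_s(m,p):=\frac{sp}{p-1}\left(1+\frac{mp}{m-p+1}+2\sqrt{\frac m{m-p+1}}\right).
\]
\end{corollary}

Sections \ref{S2} and \ref{S3} contain two pointwise inequalities and two $L^\infty$ estimates. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, and Corollary \ref{C} in Section \ref{S5}. For Theorem \ref{T1}, only Lemmas \ref{Pic} and \ref{Comp} are needed.

\section{Picone and Kato inequalities for fractional $p$-Laplacian}\label{S2}
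All our test functions are admissible for the same reason. If $v,w\in X$, $G(0,0)=0$ and $G$ is Lipschitz on the range of $(v,w)$, then $|DG(v,w)|\le C(|Dv|+|Dw|)$, so $G(v,w)\in X$.

The first lemma is the discrete Picone inequality, see \cite{Am} and \cite[Proposition 4.2]{BF}.

\begin{lemma}\label{Pic}
Let $q>1$, $\e>0$, $0\le w\in X$ and $\varphi\in X\cap L^\infty(\Omega)$. Then $\eta=|\varphi|^q/(w+\e)^{q-1}$ belongs to $X$, and
\[
|Dw|^{q-2}Dw\,D\eta\le|D\varphi|^q.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Put $a=w(x)+\e$ and $b=w(y)+\e$. The case $a=b$ is trivial, so by symmetry let $a>b$. Apply the convex function $|t|^q$ to
\[
\frac{\varphi(x)}a=\frac ba\cdot\frac{\varphi(y)}b+\frac{a-b}a\cdot\frac{D\varphi}{a-b}
\]
and multiply by $a$. The result is $\eta(x)\le\eta(y)+|D\varphi|^q/(a-b)^{q-1}$.
\end{proof}

We need Kato's inequality only in the following easy case, which involves no approximation; compare \cite[Lemma A.1]{BP} and \cite[Proposition 1.7]{Z}.

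\begin{lemma}\label{Kato}
Let $\Psi\in C^1([0,\infty))$ be concave and nondecreasing, with $\Psi(0)=0$ and $(\Psi')^{p-1}$ Lipschitz. Let $0\le w\in X$ and $0\le\psi\in X\cap L^\infty(\Omega)$. Then $\Psi(w)$ and $\eta=\Psi'(w)^{p-1}\psi$ belong to $X$, and $\langle Aw,\eta\rangle\le\langle A\Psi(w),\psi\rangle$.
\end{lemma}

\begin{proof}[\bf Proof]
If $w(x)>w(y)$, the slope $\sigma=D\Psi(w)/Dw$ satisfies $\Psi'(w(x))\le\sigma\le\Psi'(w(y))$. Hence $D\eta\le\sigma^{p-1}D\psi$, that is, $J(Dw)D\eta\le J(D\Psi(w))D\psi$. The last inequality is symmetric in $x,y$ and trivial if $w(x)=w(y)$, so we may integrate it over $\R^{2N}$.
\end{proof}

\section{$L^\infty$ estimates for fractional $p$-Laplacian}\label{S3}
For bounded data, the interaction with the exterior of $\Omega$ already bounds the solution. Set $\kappa=2\int_{|z|>\operatorname{diam}\Omega}|z|^{-N-sp}dz>0$, so that
\begin{equation}\label{kappa}
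2\int_{\R^N\setminus\Omega}\frac{dy}{|x-y|^{N+sp}}\ge\kappa\qquad\text{for }x\in\Omega.
\end{equation}
In particular, $\kappa\|v\|_p^p\le\|v\|^p$ for $v\in X$.

\begin{lemma}\label{Comp}
{\rm(i)} If $v,w\in X$ and $\langle Av-Aw,(v-w)^+\rangle\le0$, then $v\le w$.

{\rm(ii)} If $0\le g\in L^\infty(\Omega)$, there is a unique $v\in X$ with $Av=g$. It satisfies $v\ge0$ and $\kappa v^{p-1}\le\|g\|_\infty$.
\end{lemma}

\begin{proof}[\bf Proof]
(i) Wherever $D(v-w)^+\ne0$, it has the sign of $Dv-Dw$, so $(J(Dv)-J(Dw))\,D(v-w)^+>0$ there. Thus $\|(v-w)^+\|=0$.

(ii) The functional $\frac1p\|v\|^p-\int_\Omega gv\,dx$ is convex, continuous and coercive, and a minimizer solves $Av=g$. Uniqueness and $v\ge0$ follow from (i). Define $k\ge0$ by $\kappa k^{p-1}=\|g\|_\infty$. The integrand $J(Dv)D(v-k)^+$ is nonnegative. Keeping only the pairs $(x,y)$ with exactly one point in $\Omega$ and using \eqref{kappa}, we get
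\[
\kappa\int_\Omega v^{p-1}(v-k)^+dx\le\langle Av,(v-k)^+\rangle\le\kappa\int_\Omega k^{p-1}(v-k)^+dx.
\]
Hence $v\le k$.
\end{proof}

The next lemma is De Giorgi's truncation argument, as used for eigenfunctions in \cite{FP}. It relies on the Sobolev inequality $\|v\|_r\le C\|v\|$ for $v\in X$ and $1\le r<p_s^*$, where $p_s^*=\frac{Np}{N-sp}$ if $N>sp$ and $p_s^*=\infty$ otherwise, see \cite{DPV}.

\begin{lemma}\label{DG}
Let $u$ solve $(P_\lambda)$. If $V=f(u)u^{1-p}\chi_{\{u>1\}}\in L^q(\Omega)$ for some $q>\max\{1,\frac N{sp}\}$, then $u$ is bounded.
\end{lemma}

\begin{proof}[\bf Proof]
With $q'=\frac q{q-1}$ we have $pq'<p_s^*$. Fix $\delta>0$ such that $r=(1+\delta)pq'<p_s^*$. For $M\ge1$ and $j\ge0$ put
\[
z=u/M,\qquad w_j=(z-2+2^{-j})^+,\qquad y_j=\|w_j\|_r.
\]
On $\{w_{j+1}>0\}$ we have $1\le z\le2^{j+2}w_j$. Since $|Dw_{j+1}|^p\le J(Dz)Dw_{j+1}$, testing the equation with $w_{j+1}$ gives
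\[
\|w_{j+1}\|^p\le\lambda\int_\Omega Vz^{p-1}w_{j+1}\,dx\le\lambda\int_\Omega V(2^{j+2}w_j)^{(1+\delta)p}dx.
\]
By the Sobolev and H\"older inequalities, $y_{j+1}\le C(2^jy_j)^{1+\delta}$, with $C$ independent of $j$ and $M$. Let $b=2^{1+1/\delta}$. As $y_0\le\|u\|_r/M$, we can choose $M$ with $Cy_0^\delta\le1/b$. Induction then gives $y_j\le b^{-j}y_0\to0$, so $u\le2M$.
\end{proof}

\section{Dichotomy results for $(P_\lambda)$}\label{S4}
For any $\lambda>0$, Lemma \ref{Comp}(ii) defines bounded nonnegative functions $v_n\in X$ by
\begin{equation}\label{iter}
v_0=0,\qquad Av_n=\lambda_nf(v_{n-1}),\qquad\lambda_n=\frac n{n+1}\lambda\quad(n\ge1).
\end{equation}
Since $f$ is nondecreasing, Lemma \ref{Comp}(i) and induction show that $v_n$ is nondecreasing in $n$ and in $\lambda$, and lies below every solution of $(P_\lambda)$. Therefore
\[
u_\lambda:=\lim_{n\to\infty}v_n,\qquad\text{with values in }[0,\infty],
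\]
is defined for all $\lambda>0$, is nondecreasing in $\lambda$, and lies below every solution of $(P_\lambda)$.

\subsection{Dichotomy result for bounded solutions}
By $(F_1)$, $c_0=\inf_{t>0}f(t)/t^{p-1}$ is positive. Fix a nonzero $\varphi_0\in C_c^\infty(\Omega)$ and put $\overline\lambda=\|\varphi_0\|^p/(c_0\|\varphi_0\|_p^p)$. Recall that a bounded sequence in $L^r(\nu)$, $1<r<\infty$, which converges a.e.\ also converges weakly to the same limit.

\begin{proposition}\label{Main}
If $f(u_\lambda)u_\lambda\in L^1(\Omega)$, then $u_\lambda$ is the minimal solution of $(P_\lambda)$, it is stable, and $\lambda\le\overline\lambda$.
\end{proposition}

\begin{proof}[\bf Proof]
Write $u=u_\lambda$, which is finite a.e.\ by assumption.

\smallskip
{\sl Step 1: the equation.} Testing \eqref{iter} with $v_n$ gives $\|v_n\|^p\le\lambda\int_\Omega f(u)u\,dx$. Hence $u\in X$ by Fatou's lemma, and $J(Dv_n)\rightharpoonup J(Du)$ in $L^{p/(p-1)}(\nu)$. Using monotone convergence on the right of \eqref{iter}, we obtain $\langle Au,\varphi\rangle=\lambda\int_\Omega f(u)\varphi\,dx$ for $0\le\varphi\in X$. Writing $\varphi=\varphi^+-\varphi^-$ extends this to all $\varphi\in X$.

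\smallskip
{\sl Step 2: positivity and the bound on $\lambda$.} As in \cite{AH}, test the equation with $|\varphi_0|^p/(u+\e)^{p-1}$. Lemma \ref{Pic} with $q=p$ gives
\[
\lambda\int_\Omega\frac{f(u)}{(u+\e)^{p-1}}|\varphi_0|^pdx\le\|\varphi_0\|^p.
\]
Let $\e\downarrow0$. Since $f(0)>0$, we get $u>0$ a.e.\ on $\{\varphi_0\ne0\}$, and then $\lambda\le\overline\lambda$. The argument applies to every $\varphi_0\in C_c^\infty(\Omega)$, so $u>0$ in $\Omega$. Thus $u$ is a solution, and it is minimal by construction.

\smallskip
{\sl Step 3: stability.} Let $\varphi\in X$. We may assume that $Q_u(\varphi)<\infty$. We may also assume that $\varphi$ is bounded: truncation at the levels $\pm k$ does not increase $Q_u$, and the left side of \eqref{stab} converges monotonically as $k\to\infty$. Set
\[
w_n=u-v_n\ge0,\qquad K_n=\frac{J(Du)-J(Dv_n)}{Du-Dv_n}\ge0,\qquad\rho_n=\lambda f(u)-\lambda_nf(v_{n-1}),
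\]
with $K_n=(p-1)|Du|^{p-2}$ where the denominator vanishes. Since $\lambda_n<\lambda$,
\begin{equation}\label{rho}
\rho_n>\lambda\big(f(u)-f(v_n)\big)\ge0.
\end{equation}
Subtract the equations of $u$ and $v_n$, and test with $\eta=\varphi^2/(w_n+\e)$. Lemma \ref{Pic} with $q=2$ gives
\begin{equation}\label{key}
\int_\Omega\frac{\rho_n}{w_n+\e}\,\varphi^2dx=\int K_n\,Dw_n\,D\eta\,d\nu\le\int K_n(D\varphi)^2d\nu.
\end{equation}
By monotone convergence we may put $\e=0$ on the left, with $\rho_n/w_n=\infty$ where $w_n=0$. By \eqref{rho}, $\liminf_n\rho_n/w_n\ge\lambda f'(u)$ a.e., so Fatou's lemma yields
\[
\lambda\int_\Omega f'(u)\varphi^2dx\le\liminf_{n\to\infty}\int K_n(D\varphi)^2d\nu.
\]
It remains to see that the last integral tends to $Q_u(\varphi)$. By the definition of the derivative, $K_n\to(p-1)|Du|^{p-2}$ a.e. If $p=2$, then $K_n=1$. If $p>2$, then $K_n\le(p-1)(|Du|+|Dv_n|)^{p-2}$, so $K_n$ is bounded, hence weakly convergent, in $L^{p/(p-2)}(\nu)$, while $(D\varphi)^2$ lies in the dual space $L^{p/2}(\nu)$. If $p<2$, homogeneity gives
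\[
K_n\le C_p|Du|^{p-2},\qquad C_p=\sup_{t\ne1}\frac{1-J(t)}{1-t}<\infty,
\]
and dominated convergence applies because $Q_u(\varphi)<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1} completed]
Let $\lambda^*=\sup\{\lambda>0:u_\lambda\in L^\infty(\Omega)\}$. If $\lambda f(1)\le\kappa$, Lemma \ref{Comp}(ii) and induction give $v_n\le1$ for all $n$. Together with Proposition \ref{Main}, this shows
\[
0<\kappa/f(1)\le\lambda^*\le\overline\lambda<\infty.
\]
For $\lambda<\lambda^*$, the function $u_\lambda$ is bounded by monotonicity in $\lambda$, so it is the minimal solution and is stable, by Proposition \ref{Main}. Finally, a bounded solution of $(P_\lambda)$ lies above $u_\lambda$, which forces $\lambda\le\lambda^*$.
\end{proof}

\subsection{Dichotomy result for $W_0^{s,p}(\Omega)$ solutions}
Suppose that $g=f^{\frac1{p-1}}$ is convex, and let $\theta\in(0,1)$. Following \cite{BCMR}, define
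\[
h(t)=\int_0^t\frac{d\tau}{g(\tau)},\qquad\Phi(t)=h^{-1}(\theta h(t))\qquad(t\ge0).
\]
Then $\Phi\in C^2([0,\infty))$, $0\le\Phi(t)\le t$, and
\begin{equation}\label{Phi}
\Phi'=\theta\,\frac{g(\Phi)}g>0,\qquad\Phi''=\frac{\Phi'}g\big(\theta g'(\Phi)-g'\big)\le0.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $U$ solve $(P_\Lambda)$, let $0<\lambda<\Lambda$, and take $\theta=(\lambda/\Lambda)^{\frac1{p-1}}$. It suffices to prove that $u=u_\lambda$ is bounded, for then letting $\lambda\uparrow\Lambda$ gives $\Lambda\le\lambda^*$.

We first show that $u\le\Phi(U)$. Let $\Phi_k$ equal $\Phi$ on $[0,k]$ and follow its tangent line beyond $k$. Then $\Phi_k'\ge\Phi'$, and $\Phi_k$ satisfies the hypotheses of Lemma \ref{Kato}. By that lemma and \eqref{Phi}, for $0\le\psi\in X\cap L^\infty(\Omega)$,
\[
\langle A\Phi_k(U),\psi\rangle\ge\Lambda\int_\Omega f(U)\Phi'(U)^{p-1}\psi\,dx=\lambda\int_\Omega f(\Phi(U))\psi\,dx.
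\]
If $v_{n-1}\le\Phi(U)$, the right side is at least $\langle Av_n,\psi\rangle$. Taking the bounded function $\psi=(v_n-\Phi_k(U))^+$, we get $v_n\le\Phi_k(U)$ for every $k$ from Lemma \ref{Comp}(i), and so $v_n\le\Phi(U)$. By induction, $u\le\Phi(U)\le U$. As $f(U)U\in L^1(\Omega)$, Proposition \ref{Main} shows that $u$ solves $(P_\lambda)$.

Now consider a point where $u>1$. From $h(u)\le\theta h(U)$ we get $h(U)-h(u)\ge c:=(\theta^{-1}-1)h(1)>0$. By convexity, the slope $\sigma=(g(u)-g(0))/u\ge0$ satisfies $\sigma t\le g(t)$ for all $t\ge u$. Hence
\[
c\,\sigma\le\int_u^U\frac{\sigma\,dt}{g(t)}\le\int_u^U\frac{dt}t\le\log U.
\]
It follows that
\[
\frac{f(u)}{u^{p-1}}\le\Big(g(0)+\frac{\log U}c\Big)^{p-1}\qquad\text{on }\{u>1\}.
\]
Since $U\in L^p(\Omega)$, the right side belongs to $L^q(\{u>1\})$ for every $q<\infty$. By Lemma \ref{DG}, $u$ is bounded.
\end{proof}

\section{Regularity of extremal function for power-like nonlinearities}\label{S5}
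We use the same power test functions as \cite{CS,Z}, an idea that goes back to \cite{CR}. Lemma \ref{DG} again takes the place of the bootstrap.

\begin{proof}[\bf Proof of Corollary \ref{C}]
For $\lambda=\lambda^*$, the iterates \eqref{iter} satisfy $v_n\le u_{\lambda_n}\le u^*$, by induction and Lemma \ref{Comp}(i). Since also $u^*\le u_{\lambda^*}$, we have $u^*=u_{\lambda^*}$.

Let
\[
1\le\gamma<\beta:=\frac{m+\sqrt{m(m-p+1)}}{p-1},\qquad\text{so that}\qquad c_\gamma:=\frac{(p-1)\gamma^2}{2\gamma-1}<m.
\]
For $u=u_\lambda$ with $\lambda<\lambda^*$, the Cauchy--Schwarz inequality applied to $\int_{u(y)}^{u(x)}t^{\gamma-1}dt$ gives
\[
(p-1)\big(D(u^\gamma)\big)^2\le c_\gamma\,Du\,D(u^{2\gamma-1}).
\]
As $u$ is bounded, we may use $u^\gamma$ in \eqref{stab} and $u^{2\gamma-1}$ in the equation. This yields
\[
\int_\Omega f'(u)u^{2\gamma}dx\le c_\gamma\int_\Omega f(u)u^{2\gamma-1}dx.
\]
Fix $m'\in(c_\gamma,m)$. Then $f'(t)t^{2\gamma}\ge m'f(t)t^{2\gamma-1}-C$ for all $t\ge0$, so the integral on the right is bounded independently of $\lambda$. By monotone convergence, $f(u^*)(u^*)^{2\gamma-1}\in L^1(\Omega)$. The case $\gamma=1$ and Proposition \ref{Main} show that $u^*$ is a stable solution of $(P_{\lambda^*})$.

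Finally, $V=f(u^*)(u^*)^{1-p}\chi_{\{u^*>1\}}\le C(u^*)^{m-p+1}$. With $q=\frac{2\gamma+m-1}{m-p+1}>1$ we obtain
\[
V^q\le CV(u^*)^{2\gamma+p-2}\le Cf(u^*)(u^*)^{2\gamma-1}\in L^1(\Omega).
\]
As $\gamma\uparrow\beta$, the product $spq$ tends to $G_s(m,p)$. If $N<G_s(m,p)$, we can therefore choose $\gamma$ with $q>\frac N{sp}$, and Lemma \ref{DG} shows that $u^*$ is bounded.
\end{proof}

\end{document}
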